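\documentclass[pre,10.5pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\la{\label}
\def\D{\Delta}
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bp{{\bf p}}
\def\cC{{\cal C}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}

\begin{document}
\title{Mode coupling theory as an all-orders limit for interacting Brownian particles in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We identify a limit in which the standard mode coupling theory is exact to every order of the loop expansion, for a three-dimensional fluid of identical Brownian particles with an isotropic pair potential and no disorder. The small parameter is the width of the main peak of the structure factor, and the mode coupling constant stays finite. We prove that all vertex corrections vanish in this limit. The remaining graphs sum to closed two-time equations, whose stationary form obeys the fluctuation-dissipation relation and is the mode coupling equation. For an explicit class of potentials this equation reaches its ideal glass transition.\\
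PACS 64.70.Pf
\end{abstract}
\maketitle

The mode coupling theory (MCT) \cite{goetze} owes its most striking predictions to self-consistency: the memory kernel is built from the same correlation function that it determines. This amounts to keeping an infinite class of graphs and dropping another infinite class. To justify the theory one therefore needs a parameter that suppresses the second class while the first stays of order one. Agreement with lowest-order perturbation theory cannot do this.

Field-theoretic work on Brownian particles first concentrated on the fluctuation-dissipation relation (FDR) \cite{miya,abl}. Kim and Kawasaki \cite{kk} constructed an FDR-preserving expansion and arrived at the standard MCT equation at one loop, by means of substitutions that are valid to that order only. Kim, Kawasaki, Jacquin, and van Wijland \cite{kkjw} later found that the complete one-loop equations neither close on the density correlator nor have a glass transition, and that MCT follows only after a further, uncontrolled step. Other expansions yield MCT or similar equations as truncations \cite{szamel,other}, with corrections that are not parametrically small at finite coupling. The familiar solvable limits do not help, since MCT fails for hard spheres in high dimension \cite{highd} and for the Mari-Kurchan liquid \cite{cang}. Equations of the MCT type are exact for many-component models with random \cite{random} or specially constructed \cite{determ} couplings, but these are not fluids of particles with pair forces. To our knowledge, no such fluid has been shown to obey the self-consistent MCT.

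Here we exhibit one. Its structure factor has a peak of width $\D$ and height of order $1/\D$, and its density is of order $1/\D$. We prove that, as $\D\to0$, {\em every} coefficient of the loop expansion of the density correlator tends to the corresponding coefficient of a closed two-time theory. At long waiting times this theory becomes the standard MCT with a finite coupling constant. The agreement at one loop found in \cite{kk} is thus replaced, for these fluids, by agreement at all loops. As is customary in large-$N$ theories, the limit is taken order by order.

Several ingredients have precedents. Bengtzelius, G\"otze, and Sj\"olander \cite{bgs} obtained their schematic model by keeping only the peak of the structure factor {\em within} MCT. Soft modes on a sphere go back to Brazovskii \cite{braz}, and glass formation by modes of a selected wavelength was studied in \cite{shell}. That overlapping loops lose phase space near a surface in momentum space is known for Fermi liquids \cite{fst}. What we add is a proof, starting from the particle dynamics, that a thin peak removes everything that MCT omits.

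We start from the exact It\^o equation \cite{dean} for the density $\rho$ of Brownian particles with pair potential $U$, temperature $T$, and unit diffusion coefficient,
\be
\partial_t\rho=\nabla^2\rho+\frac1T\nabla\cdot(\rho\nabla U\ast\rho)
+\nabla\cdot(\sqrt{2\rho}\,\boldsymbol{\zeta}),
\la{e:dean}
\ee
where $\boldsymbol\zeta$ is a unit white noise. The volume is infinite and the mean density is $\rho_0$. Let
\be
\epsilon=\rho_0^{-1/2},\quad n=\epsilon(\rho-\rho_0),\quad u(k)=\frac{\rho_0U(k)}{T},\quad
S_0(k)=\frac1{1+u(k)},\quad \gamma_k=\frac{k^2}{S_0(k)}.
\ee
With $\int_\bq\equiv\int d\bq/(2\pi)^3$ and $\bp\equiv\bk-\bq$, equation (\ref{e:dean}) reads
\bea
(\partial_t+\gamma_k)n_\bk&=&\frac\epsilon2\int_\bq V(\bk;\bq,\bp)\,n_\bq n_\bp+\xi_\bk,\nonumber\\
V(\bk;\bq,\bp)&=&-(\bk\cdot\bq)\,u(q)-(\bk\cdot\bp)\,u(p),\nonumber\\
\langle\xi_\bk(t)\xi_{\bk'}(t')\rangle&=&-2\,\bk\cdot\bk'\,
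\big[(2\pi)^3\delta(\bk+\bk')+\epsilon\,n_{\bk+\bk'}\big]\delta(t-t').
\la{e:lang}
\eea
The fluid is prepared as an equilibrium ideal gas, and the interaction is switched on at $t=0$. Thus $u=0$ for $t<0$. Let $G(k;t,t')$ be the correlation function of $n$, and let $R(k;t,t')$ be the response to a source added to the first line of (\ref{e:lang}).

The loop expansion is the expansion in $\epsilon^2$ at fixed $u$. Its graphs contain response and correlation lines,
\be
R_0(k;t,t')=\Theta(t-t')\,e^{-\int_{t'}^t\gamma_k},\qquad
G_0(k;t,t')=2k^2\int dt''\,R_0(k;t,t'')R_0(k;t',t'').
\la{e:bare}
\ee
One has $G_0\le\max(1,S_0)$, and $G_0=S_0e^{-\gamma_k(t-t')}+(1-S_0)e^{-\gamma_k(t+t')}$ for $t\ge t'\ge0$. We call a leg of a vertex outgoing if a response line leaves it toward later times, and incoming otherwise. There are two vertices, both cubic. The {\em interaction vertex} $\epsilon V(\bk;\bq,\bp)$ has one outgoing leg $\bk$ and exists for $t>0$. The {\em noise vertex} $-2\epsilon\,\bk\cdot\bk'$ has two outgoing legs and exists at all times. At negative times it generates the Poisson statistics of the initial state. Self-consistent truncations of this expansion violate the FDR \cite{miya}. This causes no difficulty here, because we estimate all graphs.

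We now specify the potential, taking the peak wave number as the unit:
\be
S_0(k)=s(k)+\frac1\D\,a\Big(\frac{k-1}{\D}\Big),\qquad \frac1{\rho_0}=8\pi^2g\,\D .
\la{e:model}
\ee
The background $s$ is any positive Lipschitz function on $[0,\infty)$ that equals $1$ for $k\ge K$, with $K\ge2$. The profile $a$ is any bounded function that is positive on $(-1,1)$ and zero elsewhere. In real space $U$ is a weak soft core with an oscillating tail, and it is smooth and rapidly decaying if $S_0$ is smooth. The $L$-loop term is proportional to $g^L$. We call $|k-1|<\D$ the {\em shell}, and let $\D\to0$ with
\be
k=1+\D\kappa,\qquad t=\tau/\D,\qquad |\kappa|<1,\qquad 0\le\tau\le\tau_m,
\la{e:scale}
\ee
where $g$, $\kappa$, and $\tau_m$ are fixed. The symbol $\lesssim$ denotes an inequality that holds for small $\D$, up to a constant which may depend on the graph but not on $\D$.

Two facts about the graphs will be used throughout. First, tadpoles vanish: the latest vertex of a tadpole has an outgoing leg of zero momentum, and both vertices then vanish. Every graph for $G$ or $R$ is hence a chain of one-particle irreducible (1PI) two-leg parts. Second, $V=0$ unless $q\le K$ or $p\le K$. The incoming momenta of each vertex are therefore bounded in terms of the outgoing ones. Proceeding from later to earlier vertices, we see that all momenta lie below a constant $\Lambda$ that depends only on $K$ and the order of the graph.

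Define $h(k)=1/\max(k,\D)$ and the weight
\be
W(k)=\frac1\D\quad\mbox{on the shell},\qquad
W(k)=1+\frac1{|k-1|^{1/2}}+\frac{k^{5/4}}{k^2+\D}\quad\mbox{off the shell},
\la{e:W}
\ee
with $W=0$ for $k>\Lambda$. By inspection,
\be
\int W\,dk\lesssim1,\qquad \D W\lesssim\D Wh\lesssim1 .
\la{e:W1}
\ee
Off the shell one has in addition, for any interval $I$,
\be
\int_IW\,dk\lesssim|I|^{1/4}+\D^{1/2},\qquad \D W\lesssim\D^{1/2},\qquad
\D Wh\lesssim\D^{1/2}\ \ \mbox{if}\ k>\D^{1/4}.
\la{e:W2}
\ee
To a 1PI part $\Gamma$ with $L$ loops and external momentum $\bk$ we assign the integral over its loop momenta
\be
J_\Gamma(k)=\D^L\int\prod_{{\rm internal\ lines}\ e}W(k_e).
\ee
We call $\Gamma$ {\em melonic} \cite{melon} if it is a one-loop bubble whose two lines carry only melonic insertions, or none. These are the graphs without vertex corrections. The argument rests on three estimates:
\begin{itemize}
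\item[(A)] After the time integrations, an $L$-loop graph for $\D G$ or for $R$ is bounded in modulus by a constant times $\D^{L+1}\int\prod_eW(k_e)$, the product running over all its lines. The bound holds pointwise in the loop momenta.
\item[(B)] Every 1PI part satisfies $J_\Gamma(k)\lesssim\D\,h(k)$.
\item[(C)] If $\Gamma$ is not melonic and $k$ is on the shell, then $J_\Gamma(k)\lesssim\D^{1+1/60}$.
\end{itemize}
For a chain of 1PI parts the bound in (A) equals $\prod_\Gamma(J_\Gamma/\D)$. Hence every graph stays bounded, and every graph with a vertex correction is $O(\D^{1/60})$. We have not tried to optimize this exponent.

We first prove (A). Integrate over the vertex times in causal order, earliest first. Each time is integrated against the outgoing lines of its vertex, and the result is bounded uniformly in the later times. Correlation lines are bounded by $G_0\lesssim S_0$. For a noise vertex, the Schwarz inequality and (\ref{e:bare}) give
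\be
2|\bk\cdot\bk'|\int dt\,R_0(k;t_1,t)R_0(k';t_2,t)\lesssim\sqrt{S_0(k)S_0(k')}.
\la{e:noise}
\ee

The interaction vertex needs more care, because long waves are slow and $u$ varies rapidly near the shell. Call a line {\em soft} if $S_0\ge\D^{-1/2}$. Put $y(k)=1$ for soft lines and $y(k)=(|k-1|+\D)^{-1/4}$ for all others, so that $y\gtrsim1$. We claim that
\be
|V(\bk;\bq,\bp)|\int_0^{\tau_m/\D}dt\,R_0(k;t_1,t)\lesssim w(k)\,y(q)\,y(p),\qquad
w(k)\equiv S_0(k)+\frac{k^{5/4}}{k^2+\D}.
\la{e:int}
\ee
For $k\ge1/2$ this follows from $|V|\lesssim1$ and $\int R_0\,dt\le1/\gamma_k$. For $k<1/2$ the time integral is $\lesssim1/(k^2+\D)$, and we write
\be
V=-k^2u(p)-(\bk\cdot\bq)\,[u(q)-u(p)],\qquad |q-p|\le k .
\la{e:Vsplit}
\ee
If $q$ and $p$ are both off the shell, then $|u(q)-u(p)|\lesssim k$. If both are soft, then $|u(q)-u(p)|\le\D^{1/2}$. In either case the left side of (\ref{e:int}) is $\lesssim1$. In the remaining case at least one of the two lines is on the shell and at least one, say $p$, is not soft. Then $|p-1|\le k+\D$, so that $1\le(k+2\D)^{1/4}y(p)$. Since $|V|\lesssim k$ and $k(k+2\D)^{1/4}/(k^2+\D)\lesssim w(k)$, the claim follows.

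A correlation line has now collected at most the weight $S_0y^2$, and a response line leaving a vertex at most $wy$. Both are $\lesssim W$. In a graph for $R$, the line leaving the source is soft for small $\D$ and is bounded by $1=\D W(k)$. Since $\epsilon^{2L}\propto\D^L$, this proves (A).

For (B) we use the bipolar coordinates
\be
d\bq=\frac{qp}{k}\,dq\,dp\,d\varphi,\qquad |q-p|\le k\le q+p,
\la{e:bip}
\ee
where $\varphi$ is the azimuth of $\bq$ about $\bk$. Because $qh(q)\le1$, they give
\be
\int d\bq\,(Wh)(q)\,(Wh)(p)\le\frac{2\pi}{k}\iint_{|q-p|\le k}dq\,dp\,W(q)W(p)\lesssim h(k).
\la{e:split}
\ee
In the last step the double integral is $\lesssim\min(1,k/\D)$ by (\ref{e:W1}).

A graph of maximal degree three that has no bridge has no cut vertex. By the $st$-numbering theorem \cite{st}, the vertices of $\Gamma$ can therefore be numbered so that $\bk$ enters at the first, leaves at the last, and every other vertex has both a lower and a higher neighbor. This numbering is unrelated to time. Orient the momenta from lower to higher numbers. Then $L$ vertices {\em split} one momentum into two, each introducing a loop integration, and $L$ vertices {\em merge} two momenta into one.

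Now remove the vertices one by one, starting from the last, and keep a factor $h$ on each line that leads from a remaining vertex to a removed one. At a splitting, (\ref{e:split}) reproduces this form. At a merging, the merged line gives $Wh\lesssim1/\D$, and the two new factors of $h$ cost only a constant because $h\ge1/\Lambda$. The last vertex merges into the external leg and gives no factor $1/\D$. Thus $J_\Gamma\lesssim\D^L\D^{-(L-1)}h(k)$, which is (B).

We turn to (C), and suppose first that $\Gamma$ is a skeleton, i.e., has no self-energy insertions, with $L\ge2$. The vertices that precede the first merging form a binary tree with root $\bk$. Call two lines {\em siblings} if they come from the same splitting. The leaves $\bk_1$ and $\bk_2$ that enter the first merging are not siblings, since otherwise they would form a bubble. Stopping the above procedure at this vertex, which is not the last one, we find
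\be
J_\Gamma\lesssim\D\int d\nu\ \D\,(Wh)(|\bk_1+\bk_2|),\qquad
d\nu=\prod_eW(k_e)\,dk_e\prod_v\frac{d\varphi_v}{2\pi}.
\la{e:tree}
\ee
Here $v$ runs over the vertices of the tree, $e$ runs over its lines other than the root, and the moduli obey the triangle inequalities. To obtain (\ref{e:tree}) we used (\ref{e:bip}) at each vertex. The Jacobians cancel on the inner lines and leave $k_eh(k_e)\le1$ on the leaves. The total mass of $\nu$ and the integrand are both $\lesssim1$. By (\ref{e:W2}) the integrand is $\lesssim\D^{1/2}$ unless
\be
|\bk_1+\bk_2|^2\ \mbox{lies within}\ 3\D^{1/2}\ \mbox{of}\ 0\ \mbox{or of}\ 1 .
\la{e:event}
\ee
It remains to show that (\ref{e:event}) has small measure.

Let $\eta=\D^{1/15}$. Discard the moduli for which some triangle inequality in the tree is within $\eta$ of equality. Three shell momenta form a nearly equilateral triangle, so a discarded triangle has a side off the shell. Given the other two sides, that side is confined to three intervals of length $\eta$. By (\ref{e:W2}) the discarded measure is $\lesssim\eta^{1/4}$. In the remaining triangles all sides are at least $\eta$, and by Heron's formula all angles have sines $\gtrsim\eta^2$. Fix such moduli. The azimuths are then independent and uniform.

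If two lines are not siblings and neither descends from the other, then one of them comes from a vertex that is not an ancestor of the other. Let this be $\bk_1$, and let $\bk_3$ be the line that splits at that vertex. Neither of $\bk_2$, $\bk_3$ descends from the other. If they are siblings, the angle $\theta_{23}$ between them has $\sin\theta_{23}\gtrsim\eta^2$. If they are not, the same observation shows that one of them, given the other, is uniformly distributed on a cone whose half-angle has sine $\gtrsim\eta^2$. In both cases $\sin\theta_{23}\ge\eta^3$, except with probability $\lesssim\eta$.

Finally we rotate $\bk_1$ about $\bk_3$, which leaves $\bk_2$ fixed. Then
\be
|\bk_1+\bk_2|^2={\rm const}+B\cos(\varphi-\varphi_0),\qquad
B=2k_1k_2\sin\theta_{13}\sin\theta_{23}\gtrsim\eta^7 .
\ee
The probability that $B\cos\varphi$ falls in a given interval of length $\ell$ is $\lesssim(\ell/B)^{1/2}$. The measure of (\ref{e:event}) is therefore
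\be
\lesssim\eta^{1/4}+\eta+\big(\D^{1/2}\eta^{-7}\big)^{1/2}\lesssim\D^{1/60},
\ee
which proves (C) for skeletons.

For a general non-melonic $\Gamma$ we use induction on $L$. By (B) and (\ref{e:W1}), a line with one or more insertions has weight $\lesssim W\cdot\D Wh\lesssim W$. If the skeleton of $\Gamma$ has at least two loops, the case just treated applies. Otherwise $\Gamma$ is a bubble, and one of its lines, $q$, carries a non-melonic insertion. The region where $q$ is on the shell gains $\D^{1/60}$ by induction. By (\ref{e:bip}) and (\ref{e:W2}), the region where $q$ is off the shell contributes to $J_\Gamma/\D$ at most a constant times
\be
\int_{\rm off}dq\,q\,\D W^2(q)h(q)\lesssim\D^{1/2}.
\la{e:off}
\ee
This completes the proof of (C).

Only melonic graphs are left, and three parts of these are also negligible. First, (\ref{e:off}) and the same induction show that insertions on off-shell lines contribute $O(\D^{1/2})$. We may thus take off-shell lines bare, and every bubble then has its external momentum on the shell. Second, a shell line that leaves a noise vertex has, by (\ref{e:noise}), the weight $S_0^{1/2}y\lesssim\D^{1/2}W$. A noise vertex therefore survives only if its outgoing lines are the two lines $\bq,\bp$ of a bubble, both off the shell. These end on one interaction vertex, at a time $t>0$. Third, such a noise vertex may be restricted to positive times. Indeed $\gamma_q+\gamma_p\gtrsim1$ because $q+p\ge k$, and negative times give a factor $e^{-(\gamma_q+\gamma_p)t}$. The integration over $t$ then leaves the outgoing shell line with weight $\lesssim y\le\D^{3/4}W$.

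The graphs that remain are summed by the Schwinger-Dyson equations for $k$ on the shell,
\bea
R(t,t')&=&R_0(t,t')+\int_{t'}^tdt_1\int_{t'}^{t_1}dt_2\,R_0(t,t_1)\Sigma(t_1,t_2)R(t_2,t'),\nonumber\\
G(t,t')&=&R(t,0)R(t',0)+\int_0^tdt_1\int_0^{t'}dt_2\,R(t,t_1)
\big[2k^2\delta(t_1-t_2)+D(t_1,t_2)\big]R(t',t_2),
\la{e:sd}
\eea
with the self-energies
\bea
\Sigma&=&\epsilon^2\int_\bq V(\bk;\bq,\bp)\Big[V(\bq;\bk,-\bp)\,R(q)G(p)-(\bq\cdot\bp)\,R(q)R(p)\Big],\nonumber\\
D&=&\frac{\epsilon^2}2\int_\bq V^2(\bk;\bq,\bp)\,G(q)G(p).
\la{e:self}
\eea
All functions in (\ref{e:self}) have the same pair of time arguments. Off-shell lines are bare, and the term $R(q)R(p)$ is kept only when both lines are off the shell.

We now take the limit of (\ref{e:sd}) by induction on the power of $g$. The hypothesis is that the coefficients of $R$ and $\D G$ on the shell are bounded uniformly in $\kappa$ and $\D$, and that for each $\kappa$ they converge, uniformly for $0\le\tau'\le\tau\le\tau_m$, to continuous limits. At order zero this follows from (\ref{e:bare}), since $\gamma_k/\D\to1/a(\kappa)$. Denote the limiting series by $\cR(\kappa;\tau,\tau')$ and $\cC(\kappa;\tau,\tau')$, and set
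\be
X(\tau,\tau')=\int_{-1}^1d\kappa\,\cR(\kappa;\tau,\tau'),\qquad
\Phi(\tau,\tau')=\int_{-1}^1d\kappa\,\cC(\kappa;\tau,\tau').
\ee
The self-energies of a given order involve only propagators of lower order. By (\ref{e:model}) and (\ref{e:bip}), $\epsilon^2\int_\bq=(2g\D/k)\iint qp\,dq\,dp$. On the shell $u\to-1$, so that $V\to1$ for three shell momenta. It follows that $D/\D$ is bounded. It tends to $g\Phi^2(\tau,\tau')$ for $\tau\ne\tau'$, because off-shell lines decay on the fast time scale. For $\Sigma$ we need the kernel $\D^{-1}\Sigma(t,t')\,dt'$, and there are four regions.

(i) If $q$ and $p$ are on the shell, the kernel tends to $2gX(\tau,\tau')\Phi(\tau,\tau')\,d\tau'$.

(ii) If only $q$ is on the shell, the time integral of its modulus is $\lesssim\D\int dp\,p/(p^2+\D)$, which tends to zero.

(iii) If only $p$ is on the shell, then $\bk\cdot\bq\to q^2/2$. Hence $V(\bk;\bq,\bp)\to1-q^2/[2s(q)]$ and $V(\bq;\bk,-\bp)\to q^2$. On the slow scale $R_0(q)\,dt'$ concentrates at $\tau'=\tau$ with mass $s(q)/q^2$. The bound $|V(\bq;\bk,-\bp)|/\gamma_q\lesssim1/q$ is integrable with $q\,dq$, so dominated convergence applies. The kernel becomes local, with weight
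\be
2g\,\Phi(\tau,\tau)\int_0^2dq\,q\Big[s(q)-\frac{q^2}2\Big]=-g\,b_1\Phi(\tau,\tau),\qquad
b_1\equiv2\int_0^2dq\,q\,[1-s(q)].
\la{e:b1}
\ee

(iv) If neither is on the shell, the kernel is again local, because $\gamma_q+\gamma_p\gtrsim1$. For $\tau>0$ the transient part of $G_0$ drops out. Using $u(k)\to-1$ and $s(p)u(p)=1-s(p)$, the time integral of the square bracket in (\ref{e:self}) becomes
\be
\frac{s(p)\,[\bq\cdot\bk+(\bq\cdot\bp)\,u(p)]-\bq\cdot\bp}{\gamma_q+\gamma_p}
=\frac{q^2s(p)}{\gamma_q+\gamma_p}.
\ee
Symmetrized in $\bq$ and $\bp$, this equals $s(q)s(p)/2$. Moreover
\be
\frac12\int_\bq V s(q)s(p)=\int_\bq(\bk\cdot\bq)\,[s(q)-1]\,s(p)
=\frac{k^2}2\int_\bq[s(q)-1][s(p)-1],
\ee
where we used $\int_\bq(\bk\cdot\bq)[s(q)-1]=0$ and symmetrized once more. The local weight is thus $gb_0$, with
\be
b_0\equiv\iint_{|q-p|\le1\le q+p}dq\,dp\;qp\,[1-s(q)][1-s(p)].
\la{e:b0}
\ee

In all four regions $\D^{-1}\int|\Sigma|\,dt'$ is bounded uniformly in $\kappa$ and $\D$. Acting on the lower orders of $R$, the kernels converge uniformly outside an arbitrarily short initial interval of slow time. The additional time integration in (\ref{e:sd}) then gives uniform convergence of the next order of $R$, and after it of $\D G$. This closes the induction, and we have proved our first result:

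{\em For every $s$ and $a$ in (\ref{e:model}) and every $\kappa\in(-1,1)$, each coefficient of the full loop expansion of $R$ and $\D G$ converges as $\D\to0$, uniformly on bounded intervals of slow time, to the corresponding coefficient of the solution of}
\bea
\partial_\tau\cR(\kappa;\tau,\tau')&=&-\mu(\kappa,\tau)\,\cR(\kappa;\tau,\tau')
+2g\int_{\tau'}^\tau d\sigma\,\Phi(\tau,\sigma)X(\tau,\sigma)\,\cR(\kappa;\sigma,\tau'),\nonumber\\
\cC(\kappa;\tau,\tau')&=&\int_0^\tau d\sigma\int_0^{\tau'}d\sigma'\,\cR(\kappa;\tau,\sigma)
\big[2\delta(\sigma-\sigma')+g\Phi^2(\sigma,\sigma')\big]\cR(\kappa;\tau',\sigma'),\nonumber\\
\mu(\kappa,\tau)&=&\frac1{a(\kappa)}+g\,[b_1\Phi(\tau,\tau)-b_0],\qquad \cR(\kappa;\tau',\tau')=1 .
\la{e:two}
\eea
The limiting series has a nonzero radius of convergence on any bounded time interval. This follows from the analytic implicit function theorem at $g=0$, since the integral form of (\ref{e:two}) is polynomial in $g$, $\cR$, and $\cC$. The structure of (\ref{e:two}) is familiar from the spherical three-spin glass and from approximate theories of aging liquids \cite{aging}.

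We next let the waiting time $\tau'$ grow at fixed $\tau-\tau'$. By induction, each coefficient of $\cR$ and $\cC$ is bounded by a polynomial in $|\tau-\tau'|$ times $\exp(-|\tau-\tau'|/\sup a)$, uniformly in $\kappa$ and $\tau'$. This is because products and convolutions preserve such bounds. By dominated convergence each coefficient has a limit that depends only on the time difference, which we now call $\tau$. These limits solve (\ref{e:two}) with the lower limits $0$ replaced by $-\infty$. That stationary system determines each order from the lower ones, so its solution is unique.

To find it, solve the first line of the stationary system, order by order, together with the ansatz
\be
\cC(\kappa,\tau)=\int_{|\tau|}^\infty d\sigma\,\cR(\kappa,\sigma),\qquad\mbox{so that}\qquad
\cR=-\Theta(\tau)\,\partial_\tau\cC .
\la{e:fdr}
\ee
Put $m(\tau)=g\Phi^2(\tau)$ and $\cS(\kappa)=\cC(\kappa,0)$. Then $2g\Phi X=-\partial_\tau m$, and the Laplace transform of the first line is
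\be
\frac1{\cR^L(\kappa,z)}=\frac1{\cS(\kappa)}+z\,[1+m^L(z)],\qquad \frac1{\cS(\kappa)}=\mu(\kappa)-m(0).
\la{e:lap}
\ee
Here we used $\cR^L(\kappa,0)=\cS(\kappa)$. By (\ref{e:fdr}) and (\ref{e:lap}), the Fourier transform of $\cC$ is
\be
\frac2\omega\,{\rm Im}\,\cR^L(\kappa,-i\omega)=|\cR^L(\kappa,-i\omega)|^2\,\big[2+2\,{\rm Re}\,m^L(-i\omega)\big].
\ee
This is precisely the second line of the stationary system. By uniqueness, the FDR (\ref{e:fdr}) therefore holds at every order. Inserting $\cR^L=\cS-z\,\cC^L$ in (\ref{e:lap}) and returning to the time domain, we obtain our second result:

{\em In the limit $\D\to0$ followed by infinite waiting time, the density correlator obeys, to all orders in $g$,}
\be
\partial_\tau\cC(\kappa,\tau)+\frac{\cC(\kappa,\tau)}{\cS(\kappa)}
+g\int_0^\tau d\sigma\,\Phi^2(\tau-\sigma)\,\partial_\sigma\cC(\kappa,\sigma)=0,
\la{e:mct}
\ee
{\em with the scaled structure factor given by}
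\be
\frac1{\cS(\kappa)}=\frac1{a(\kappa)}-g\big(\Phi_0^2-b_1\Phi_0+b_0\big),\qquad
\Phi_0=\int_{-1}^1d\kappa\,\cS(\kappa).
\la{e:static}
\ee

Equation (\ref{e:static}) provides a check on the constants (\ref{e:b1}) and (\ref{e:b0}), which were computed from the dynamics. It coincides with the limit of the static relation $S^{-1}(k)=S_0^{-1}(k)-\frac12\epsilon^2\int_\bq[S(q)-1][S(p)-1]$, which is the hypernetted-chain closure to second order in the pair correlation.

To compare (\ref{e:mct}) with the standard MCT \cite{goetze,kk}, we write the latter in the present units:
\bea
&&\partial_tG(k,t)+\frac{k^2}{S(k)}G(k,t)+\int_0^tdt'\,M(k,t-t')\,\partial_{t'}G(k,t')=0,\nonumber\\
&&M(k,t)=\frac{\rho_0}{2k^2}\int_\bq\big[(\bk\cdot\bq)\,c(q)+(\bk\cdot\bp)\,c(p)\big]^2G(q,t)G(p,t),
\la{e:smct}
\eea
where $\rho_0c=1-1/S$. On the shell $\rho_0c\to1$, and the calculation made above for $D$ gives $M/\D\to g\Phi^2(\tau)$ for $\tau>0$. Under the scaling (\ref{e:scale}), equation (\ref{e:smct}) thus becomes (\ref{e:mct}), including the numerical coefficient.

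It remains to ask whether the statics allows the coupling in (\ref{e:mct}) to become strong, since a solution branch of (\ref{e:static}) could end first. Suppose that $b_1>0$ and $0<4b_0<b_1^2$, and let $\Phi_-$ be the smaller root of $\Phi^2-b_1\Phi+b_0$. Choose any profile with $\int a\,d\kappa=\Phi_-$. Then $\cS=a$ solves (\ref{e:static}) for {\em all} $g\ge0$. This branch never turns back, because the fixed-point map for $\Phi_0$ defined by (\ref{e:static}) has derivative $g(2\Phi_--b_1)\int a^2d\kappa\le0$ on it.

A repulsive background meets these conditions. For $s=1-\vartheta$ on $k\le2$ and $s=1$ beyond, with $0<\vartheta<1$, one finds
\be
b_1=4\vartheta,\qquad b_0=\frac{27}8\vartheta^2,\qquad b_1^2-4b_0=\frac52\vartheta^2 .
\ee
Here $2\pi b_0/\vartheta^2=27\pi/4$ is the common volume of two balls of radius $2$ whose centers are a unit distance apart. The inequalities are strict, so they survive when the step in $s$ is smoothed.

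For these potentials the nonergodicity parameter $f(\kappa)=\cC(\kappa,\infty)/\cS(\kappa)$ of (\ref{e:mct}) satisfies
\be
\frac{f(\kappa)}{1-f(\kappa)}=a(\kappa)\,m_\infty,\qquad
m_\infty=g\Big[\int d\kappa\,a(\kappa)f(\kappa)\Big]^2 .
\ee
Eliminating $f$ shows that a nonzero solution exists exactly when
\be
g\ge g_c=\min_{x>0}\ \frac1x\Big[\int d\kappa\,\frac{a^2(\kappa)}{1+x\,a(\kappa)}\Big]^{-2},
\ee
and $g_c$ is finite and positive.

For the flat profile $a=\Phi_-/2$, put $\phi=\cC/a$ and measure $\tau$ in units of $a$. Equation (\ref{e:mct}) is then the schematic model of \cite{bgs,leut},
\be
\dot\phi(\tau)+\phi(\tau)+\lambda\int_0^\tau d\sigma\,\phi^2(\tau-\sigma)\dot\phi(\sigma)=0,\qquad
\lambda=4ga^3 ,
\la{e:f2}
\ee
with its ideal glass transition at $\lambda=4$. For every $\lambda\ge0$, (\ref{e:f2}) has a unique global solution with $\phi(0)=1$ \cite{gs}. At fixed $\tau$ this solution is analytic in $\lambda$ along the whole half-line, because the linearized equation is of Volterra type and hence invertible. The limiting loop series therefore determines the MCT solution, by analytic continuation, on both sides of the transition.

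The proof also covers a fixed potential near its spinodal, with no peak built in by hand. Let $u_c$ be smooth and compactly supported, with $1+u_c>0$ except for a zero $1+u_c\simeq\beta(k-1)^2$ at $k=1$, where $\beta>0$. Take $u=(1-\D^2)u_c$, $1/\rho_0=8\pi^2g\D^4$, and $t=\tau/\D^2$. Now (\ref{e:Vsplit}) gives $|V|\lesssim k^2$, so every line has weight $\lesssim S_0$. An $L$-loop graph has $3L+1$ lines, and (A) holds for $\D^2G$ and $R$ with $W=\D/[\D^2+(k-1)^2]$. If the shell is taken to be $|k-1|<\D^{1/2}$, this $W$ obeys (\ref{e:W1}) and (\ref{e:W2}), and (B) and (C) follow as before. The whole off-shell region now has weight $O(\D^{1/2})$, so off-shell lines and noise vertices drop out of the melonic graphs. The remaining graphs converge at fixed slow times by dominated convergence, since $\gamma_k/\D^2\gtrsim1+\kappa^2$ on the shell. The result is again (\ref{e:two}), with $b_0=b_1=0$, $a=1/(1+\beta\kappa^2)$, and $\kappa$ ranging over the real line.

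The scope of these statements should be kept in mind. We have controlled every order of the expansion, but we have not shown that the limit $\D\to0$ commutes with the sum over orders. Activated hopping and crystal nucleation are outside the analysis, and we have not examined the stability of the homogeneous, isotropic fluid at large $g$. The limit of long waiting times was also taken order by order. Beyond $g_c$, equation (\ref{e:mct}) is thus the continued equilibrium branch, and a quench has to be studied with (\ref{e:two}). Nothing is claimed about hard spheres.

To summarize, the width of the structure factor peak is a small parameter for the mode coupling theory of Brownian particles in three dimensions. Every vertex correction imposes an additional angular constraint on the momenta and vanishes with this width, whereas iterated bubbles stay finite. Their sum obeys the FDR in the stationary state and gives the self-consistent MCT equation at finite coupling. Natural next steps are to compute the leading correction in $\D$, which would measure the error of MCT, and to apply the same estimates to four-point functions.

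\end{document}
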